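# Universal Infrared Lineshape of Disorder Activated Phonons in Doped Fullerides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared conductivity that the even parity $h_g$ phonons of $M_3C_{60}$ acquire from orientational disorder is calculated analytically for the infinite solid. The effect is governed by the mean square phonon charge. In a three dimensional diffusive metal this quantity is found to be nonanalytic at low frequency, with a coefficient fixed by the density of states, the diffusion constant and the phonon damping. The activated lines then have the Fano parameter $-(1+\sqrt2)$, independent of the band structure, the disorder and the coupling constants. For a many orbital random hopping model on the fcc lattice the disorder average is performed exactly at all frequencies, with the one loop phonon self energy summed to all orders. This solution reproduces the universal law, including its numerical coefficient, and shows that the height of a line saturates as its coupling increases.

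PACS Numbers: 78.30.Na, 74.70.Wz, 72.15.Rn

## I. Introduction

In the superconducting fullerides $M_3C_{60}$ each molecule adopts one of two orientations, nearly at random [1]. This merohedral disorder scatters the $t_{1u}$ conduction electrons strongly [2], and it removes the inversion center at each molecule. The Raman active vibrations can then borrow dipole strength from the electrons [3], by the charged phonon mechanism of Rice [4].

Deshpande, Mele, Rice and Choi [5] made this idea quantitative. They expressed the phonon part of the conductivity through an effective charge for each mode on each site, and evaluated it numerically in a supercell of 32 molecules. They found modulations of order 100 S/cm, with complicated lineshapes that differed among three sets of coupling constants. Such a calculation does not separate the general features of the disordered solid from those of a particular cell.

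Later theories of the conductivity added the electron self energy due to phonons [6] and to Coulomb interactions [7]. In Ref. [6] vertex corrections, of which the charged phonon term is one, are dropped by a parity argument. The Raman lineshapes have been computed in clusters of 256 molecules [8]. Charged phonon theory has also been developed much further for periodic crystals [9,10], where the Fano parameter is the ratio of two band structure integrals [9]. We are not aware of an evaluation of the disorder averaged effect in an infinite metal.

The difficulty is that the mean phonon charge vanishes, so the whole signal is a fluctuation. Related fluctuations are familiar in mesoscopic physics. Diffusive interference enhances the variance of local currents and densities of states [11], and it controls the polarizability fluctuations of small grains [12]. The charged phonon diagram also belongs to the same family as the Hartree corrections of Altshuler and Aronov [13], which have square root singularities in three dimensions. We borrow the methods of that literature.

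In this paper we carry out the disorder average in two independent ways. Let $p(\omega)$ be the molecular quadrupole induced by a unit uniform electric field, so that $i\omega p$ is the phonon charge. For any diffusive metal with short ranged disorder and real hopping amplitudes, including the merohedral model of Ref. [5] in its metallic phase, we find at low frequency

$$
\overline{p(\omega)^2}\simeq\frac{\kappa e^2\,\Gamma}{\pi^2\nu\sqrt{-i\omega D}},\qquad
\kappa=\frac{26\sqrt2}{15}-2\ln(1+\sqrt2)\approx0.6886 . \tag{1}
$$

Here $\nu$ is the density of states per spin and unit volume, $D$ is the diffusion constant, and $2\pi\omega\Gamma$ is the imaginary part of the reduced phonon self energy. The phase of (1) fixes the lineshape.

Section III derives (1) from the standard field theory of diffusion. Section IV solves a random hopping model exactly, at all frequencies, and proves (1) for that model without assuming diffusion. Section V gives the resulting spectra.

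## II. Electronic Models and Phonon Charges

In this section we define the models and the quantity to be averaged. We set $\hbar=1$ and work at zero temperature. The fcc lattice has cube edge $a$, site density $n=4/a^3$ and bond length $d=a/\sqrt2$. A periodic cell contains $M$ sites, and an overbar denotes the disorder average.

The electrons hop between nearest neighbors,

$$
H=\sum_{ij}\sum_{\mu\mu'}T_{\mu\mu'}(ij)\,c^\dagger_{i\mu}c_{j\mu'},\qquad T(ji)=T(ij)^T, \tag{2}
$$

with real amplitudes. In the *merohedral model* $T(ij)$ is the $3\times3$ matrix determined by the two molecular orientations [2,5]. The orientations may have any short ranged correlations that preserve cubic symmetry on average.

In the *random hopping model* each site has $N$ orbitals. The entries of $T(ij)$ are independent centered Gaussian variables of variance $t^2/12N$, independently on each bond. This is Wegner's locally gauge invariant model [14]. It describes complete loss of orbital memory in a single hop, and the fullerides correspond to $N=3$.

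The $m$th $h_g$ quintuplet couples with strength $g_m$ to the quadrupoles $O_\lambda=c_i^\dagger\Delta^\alpha c_i$, where $\lambda=(i,\alpha)$ and spin is summed. The five $\Delta^\alpha$ are the real symmetric traceless matrices of Ref. [5], with $\mathrm{Tr}\,\Delta^\alpha\Delta^\beta=\delta_{\alpha\beta}$. For $N>3$ they act on three of the orbitals. We write $\Delta_\lambda$ for $\Delta^\alpha$ on site $i$. The phonons enter through

$$
U(\omega)=\sum_{m=1}^{8}\frac{2g_m^2\omega_m}{\omega_m^2-(\omega+i\epsilon_m)^2}, \tag{3}
$$

where $\omega_m$ and $\epsilon_m$ are the bare frequencies and widths.

The $x$ component of the current is $ieJ$, with $J(ij)=x_{ij}T(ij)$ and $x_{ij}$ the $x$ component of the bond from $i$ to $j$. Let $|r\rangle$ be the eigenstates of $H$ and $f$ the Fermi function, and put

$$
F(E,E')=\frac{f(E')-f(E)}{E-E'-\omega},\qquad \mathrm{Im}\,\omega>0. \tag{4}
$$

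The Kubo formulas for the reduced self energy and for the response of $O_\lambda$ to the electric field are

$$
\Pi_{\lambda\lambda'}=2\sum_{rr'}F(E_r,E_{r'})\langle r|\Delta_{\lambda'}|r'\rangle\langle r'|\Delta_\lambda|r\rangle , \tag{5}
$$

$$
p_\lambda=\frac{2e}{\omega}\,\mathrm{Tr}\,K\Delta_\lambda,\qquad
K=\sum_{rr'}F(E_r,E_{r'})\,|r\rangle\langle r|J|r'\rangle\langle r'| . \tag{6}
$$

The phonon charge per unit coupling is $V_\lambda=i\omega p_\lambda$.

A field $\mathcal E$ induces $\langle O\rangle=p\,\mathcal E+\Pi U\langle O\rangle$. By Onsager reciprocity the lattice force $U\langle O\rangle$ drives a current $-i\omega\,p\cdot U\langle O\rangle$. Hence

$$
\sigma_{ph}(\omega)=-i\omega\,\frac nM\sum_{\lambda\lambda'}\overline{p_\lambda\,\tilde U_{\lambda\lambda'}\,p_{\lambda'}},\qquad
\tilde U=(U^{-1}-\Pi)^{-1}. \tag{7}
$$

This is the disorder average of the $h_g$ contribution studied in Ref. [5]. Both factors of $p$ are retarded, so we need the complex number $\overline{p^2}$ rather than $\overline{|p|^2}$.

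## III. Phonon Charges in the Merohedral Metal

In this section we calculate $\overline{p_\lambda p_{\lambda'}}$ at frequencies well below the elastic scattering rate $1/\tau$. As in Ref. [5], the states at the Fermi energy $\mu$ are taken to be those of a diffusive metal. We work at $\omega=i\Omega$, $\Omega>0$, and continue at the end.

### A. Diffusion Modes

We use two standard results [15,16]. First, the ladder diagrams at distances beyond the mean free path $\ell$ are generated by the action

$$
\mathcal S[Q]=\frac{\pi\nu}{4}\int d^3r\;\mathrm{Tr}\left[D\left(\nabla Q-ie[A,Q]\right)^2-4\hat\varepsilon Q\right],\qquad Q^2=1. \tag{8}
$$

The matrix $Q$ carries replica and Matsubara indices, and the saddle point is $\Lambda=\mathrm{sgn}\,\hat\varepsilon$. Second, at fixed $Q$ the Green's function between nearby sites is $\mathrm{Re}\,\overline G-i\pi\hat\rho\,Q$, where $\hat\rho=\overline{\delta(\mu-H)}$ is a matrix in the site and orbital indices.

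Apart from $\nu$ and $D$, the band structure will enter only through

$$
\Gamma_{\lambda\lambda'}=\mathrm{Tr}\,\Delta_\lambda\hat\rho\,\Delta_{\lambda'}\hat\rho . \tag{9}
$$

Evaluating (5) at the saddle point gives $\mathrm{Im}\,\overline\Pi=2\pi\omega\Gamma$, so $\Gamma$ is the phonon damping matrix.

To average a product of two responses in one sample, we place them in replicas 1 and 2, with uniform vector potentials $A_1$ and $A_2$ along $x$. Contractions within a replica vanish, because $\mathrm{Tr}\,\Delta_\lambda\hat\rho=0$ by cubic symmetry. The remaining contraction is $\pi^2\Gamma_{\lambda\lambda'}\langle Q^{12}Q^{21}\rangle$.

Expand $Q=\Lambda+W-\Lambda W^2/2$, where $W_{\varepsilon\varepsilon'}$ is nonzero only for $\varepsilon\varepsilon'<0$. To first order in each potential, (8) gives $\langle W^{12}W^{21}\rangle=(2/\pi\nu)\mathcal L^{-1}$, where

$$
\mathcal L=Dq^2+|\varepsilon|+|\varepsilon'|-2eDq_x(A_1-A_2)-2e^2DA_1A_2 \tag{10}
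$$

is restricted to $\varepsilon\varepsilon'<0$. Here $A_1$ acts from the left and raises $\varepsilon$ by $\Omega$, while $A_2$ acts from the right and lowers $\varepsilon'$ by $\Omega$.

Write $\mathcal D_y=1/(Dq^2+y)$ with $y=|\varepsilon|+|\varepsilon'|$. The coefficient of $e^2A_1A_2$ in $\mathcal L^{-1}$ is

$$
\mathcal D_{\rm in}\Big[2D-4D^2q_x^2\sum\mathcal D_{\rm int}\Big]\mathcal D_{\rm out}, \tag{11}
$$

where the sum is over the allowed intermediate frequency pairs. Including both spin sums, $\overline{V_\lambda V_{\lambda'}}$ is $8\pi e^2\Gamma_{\lambda\lambda'}/\nu$ times the integral of (11) with measure $d\varepsilon\,d\varepsilon'\,d^3q/(2\pi)^5$.

There are three kinds of terms.

(a) Neither frequency changes sign. Then $y$ runs through $y,\ y+\Omega,\ y+2\Omega$ in increasing or decreasing order, and each order has density $y\,dy$. The contribution is

$$
2\int_0^\infty y\,dy\;\mathcal D_y\mathcal D_{y+2\Omega}\left[2D-8D^2q_x^2\,\mathcal D_{y+\Omega}\right]. \tag{12}
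$$

(b) Both frequencies change sign, which requires $-\Omega<\varepsilon<0<\varepsilon'<\Omega$. No intermediate pair is allowed, and the contribution is

$$
2D\int_0^{2\Omega}dy\,\min(y,2\Omega-y)\,\mathcal D_y\mathcal D_{2\Omega-y}. \tag{13}
$$

(c) Since $H$ and $\Delta_\lambda$ are real and symmetric, maximally crossed diagrams also contribute. They are the ladders with the second Green's function transposed, which replaces $A_2$ by $-A_2^T$. This reverses the sign of (11) and raises both frequencies. The initial and final values are now $y+\Omega$ and the intermediate values are $y$ and $y+2\Omega$. The contribution is

$$
-2\int_0^\infty y\,dy\;\mathcal D_{y+\Omega}^2\left[2D-4D^2q_x^2\left(\mathcal D_y+\mathcal D_{y+2\Omega}\right)\right]. \tag{14}
$$

### B. Frequency Integrals

The identity $\mathcal D_{y+\Omega}(\mathcal D_y+\mathcal D_{y+2\Omega})=2\mathcal D_y\mathcal D_{y+2\Omega}$ shows that the $q_x^2$ terms of (12) and (14) cancel. For the rest we use

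$$
\int\frac{d^3q}{(2\pi)^3}\,\mathcal D_y\mathcal D_{y'}=\frac{1}{4\pi D^{3/2}(\sqrt y+\sqrt{y'})}.
$$

Scaling out $\Omega$, we obtain $\overline{V_\lambda V_{\lambda'}}=\kappa e^2\Gamma_{\lambda\lambda'}\Omega^{3/2}/(\pi^2\nu\sqrt D)$, with

$$
\kappa=\int_0^\infty y\left[\sqrt{y+2}-\sqrt y-\frac1{\sqrt{y+1}}\right]dy+2\int_0^1\frac{y\,dy}{\sqrt y+\sqrt{2-y}} . \tag{15}
$$

The bracket is the second derivative of $\frac4{15}[(y+2)^{5/2}-y^{5/2}]-\frac43(y+1)^{3/2}$, which decays as $y^{-1/2}$. The first integral is therefore the value of this function at $y=0$, namely $16\sqrt2/15-4/3$. The substitution $y=1-\sin2\phi$ gives $2\sqrt2/3+4/3-2\ln(1+\sqrt2)$ for the second term. Their sum is the constant in (1).

Dividing by $\Omega^2$ and continuing to real frequency, we find

$$
\boxed{\;\overline{p_\lambda p_{\lambda'}}\simeq\frac{\kappa e^2\,\Gamma_{\lambda\lambda'}}{\pi^2\nu\sqrt{-i\omega D}}\;} \tag{16}
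$$

for sites much closer than the diffusion length $L_\omega=\sqrt{D/\omega}$.

### C. Range of Validity

Equation (16) is the leading singularity as $\omega\to0$, and its derivation is controlled for $k_F\ell\gg1$. The usual power counting extends it to the rest of the metallic phase. Each vector potential supplies a factor $L_\omega$, and each loop of long wavelength modes supplies $1/\nu DL_\omega$. The one loop term in $\overline{p^2}$ thus grows as $L_\omega$, while higher loops are bounded up to logarithms. Terms with no loop are regular, because a uniform potential does not displace the saddle point at linear order.

Short wavelength fluctuations renormalize $D$ and the coefficient of the operator quadratic in $Q$ that produced (9). The same operator determines the phonon damping. At strong disorder $\Gamma$ should therefore be defined by $\mathrm{Im}\,\overline\Pi=2\pi\omega\Gamma$. This extension relies on the scaling description of the metal and is not a mathematical proof.

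## IV. Exact Solution for Random Hopping

In this section we evaluate (7) at all frequencies for the random hopping model. We take $N\to\infty$, then $M\to\infty$, and finally $\mathrm{Im}\,\omega\to0$. Energies are measured in units of $t$.

The density of states per orbital is $\rho(E)=\sqrt{4-E^2}/2\pi$, and we assume $|\mu|<2$. With $E=2\cos\theta$, the polynomials $\varphi_k(E)=\sin k\theta/\sin\theta$, $k\ge1$, are orthonormal for $\rho$ and satisfy $E\varphi_k=\varphi_{k+1}+\varphi_{k-1}$. Define

$$
c_{kl}=\iint dE\,dE'\,\rho(E)\rho(E')\,\varphi_k(E)\varphi_l(E')F(E,E'),\qquad b_{kl}=\tfrac12(c_{kl}-c_{lk}). \tag{17}
$$

### A. Sum over Closed Walks

The ensemble is invariant under an independent orthogonal rotation of the orbitals on each site. The symmetric traceless matrices form an irreducible representation of dimension $(N-1)(N+2)/2$. Let $K_0$ be the symmetric traceless part of the on site block $K(ii)$. Schur's lemma gives, for every $N$,

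$$
\overline{p_\lambda p_{\lambda'}}=\delta_{\lambda\lambda'}\,\frac{8e^2}{\omega^2}\,\frac{\overline{\mathrm{Tr}\,K_0^2}}{(N-1)(N+2)} . \tag{18}
$$

The fluctuation is thereby reduced to a single trace.

By Voiculescu's theorem [17], the normalized trace $\mathrm{tr}=N^{-1}\mathrm{Tr}$ of a product of hopping blocks converges in mean square to a sum over noncrossing pairings. Each pair joins a $T(ij)$ to a $T(ji)$ and has weight $1/12$. Free probability was applied to Wegner's site diagonal model in Ref. [18], and Chebyshev expansions of fluctuations were used in Ref. [19].

The limiting algebra has a basis of Wick products $B_\gamma$, one for each walk $\gamma=(i_0,\dots,i_L)$. They are defined by $B_{(i)}=1$ and

$$
T(i_0i_1)\,B_{(i_1,\dots,i_L)}=B_{(i_0,\dots,i_L)}+\tfrac1{12}\,\delta_{i_0i_2}\,B_{(i_2,\dots,i_L)}, \tag{19}
$$

where the last term is absent for $L=1$. The subtraction removes all pairings internal to a walk. Consequently $B_\gamma^T$ is the Wick product of the reversed walk, and

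$$
\mathrm{tr}\,B_\gamma B_{\gamma'}^T=12^{-L}\,\delta_{\gamma\gamma'} . \tag{20}
$$

Let $x_k(\gamma)$ be the $x$ component of the $k$th step. We claim that

$$
\big[\varphi_k(H)\,J\,\varphi_l(H)\big](ij)=\sum_{\substack{\gamma:\,i\to j\\ L=k+l-1}}x_k(\gamma)\,B_\gamma . \tag{21}
$$

By (19), the sum of $B_\gamma$ over walks of length $l-1$ obeys the Chebyshev recursion, so it equals $\varphi_l(H)$. On multiplying by $J$, the last term of (19) drops out, because the twelve bond vectors sum to zero. This proves (21) for $k=1$. Multiplying the right side of (21) by $H$ gives the corresponding sums for $k+1$ and $k-1$, and for $k=1$ the latter vanishes for the same reason. Induction on $k$ completes the argument.

If $F$ is a polynomial, $K$ is the sum of (21) with coefficients $c_{kl}$. Reversing a walk turns $x_k$ into $-x_l$, so the symmetric part of $K(ii)$ is obtained by replacing $c_{kl}$ with $b_{kl}$. Its normalized trace vanishes by (20), and

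$$
\mathrm{tr}\,K_0^2\to\sum_{L\ge2}12^{-L}\sum_{\substack{\gamma:\,i\to i\\ \text{length }L}}\Big(\sum_{k+l=L+1}x_k(\gamma)\,b_{kl}\Big)^2 . \tag{22}
$$

To pass to the actual function (4), note that (20) and (21) give

$$
(NM)^{-1}\,\overline{\mathrm{Tr}\,\varphi_k(H)J\varphi_l(H)J^T}\to(d^2/3)\,\delta_{k1}\delta_{l1}.
$$

Hence, weakly and in all moments,

$$
\frac1{NM}\overline{\sum_{rr'}|\langle r|J|r'\rangle|^2\,\delta(E-E_r)\,\delta(E'-E_{r'})}\to\frac{d^2}{3}\,\rho(E)\rho(E'). \tag{23}
$$

The function $F$ is bounded and almost everywhere continuous. By (23), a polynomial close to $F$ in $L^2(\rho\otimes\rho)$ gives a matrix close to $K$ in normalized mean square. The right side of (22) is continuous in the same norm, as the next step shows. Thus (22) holds for (4).

Permuting the steps of a closed walk leaves it closed, so the $x_k$ are exchangeable. Since $\sum_{k+l=L+1}b_{kl}=0$, the $L$th term of (22) equals $\sum b_{kl}^2$ times the bounded weight

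$$
12^{-L}\sum_{\gamma:\,i\to i}(x_1^2-x_1x_2).
$$

Once the cell is large enough that no walk of length $L$ winds around it, every closed walk has $\sum_kx_k=0$. The mean of $x_1x_2$ is then $-1/(L-1)$ times the mean of $x_1^2$, and the latter is $d^2/3$ by cubic symmetry. Because $\sum|b_{kl}|^2<\infty$, we may let $M\to\infty$ term by term. This gives

$$
N\,\overline{p_\lambda p_{\lambda'}}\to\delta_{\lambda\lambda'}\,\frac{8e^2d^2}{3\omega^2}\,S(\omega),\qquad
S(\omega)=\sum_{L\ge2}\frac{L\,P_L}{L-1}\sum_{k+l=L+1}b_{kl}^2 . \tag{24}
$$

Here $P_L$ is the probability that a random walk on the fcc lattice is back at its origin after $L$ steps. The first values are $P_2=1/12$, $P_3=1/36$ and $P_4=5/192$. The walk is aperiodic, and the local limit theorem [20] gives

$$
P_L\simeq P_*L^{-3/2},\qquad P_*=n^{-1}(2\pi d^2/3)^{-3/2}. \tag{25}
$$

Equation (23) also gives the electronic dc conductivity $\sigma_0=2e^2\nu D$, with

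$$
\nu=nN\rho(\mu),\qquad D=\pi d^2\rho(\mu)/3 . \tag{26}
$$

### B. Phonon Self Energy

The same rotational invariance shows that each matrix element of a polynomial in $H$ has variance $O(1/N)$. The spectral measure between two fixed orbitals therefore converges in probability to $\rho$ if they coincide, and to zero otherwise. Each element of (5) involves a fixed finite number of such measures, so

$$
\Pi_{\lambda\lambda'}\to\Pi_0\,\delta_{\lambda\lambda'},\qquad\Pi_0=2c_{11}. \tag{27}
$$

In particular $\Gamma=\rho(\mu)^2$.

We must still check that correlations between $p$ and $\Pi$ do not contribute to (7). For $\omega$ in the open first quadrant, $\mathrm{Im}\,\Pi$ is a positive semidefinite matrix and $\mathrm{Im}\,U^{-1}<0$. Thus $\|\tilde U\|\le1/|\mathrm{Im}\,U^{-1}|$ in every sample, and (27) implies that $\tilde U$ converges in mean square.

By rotational invariance, $\mathrm{Tr}\,K\Delta_\lambda$ is distributed as a combination of three forms $z^TK_0z$, with each $z$ uniform on the unit sphere and independent of $K_0$. Since $K_0$ is traceless, each form has fourth moment at most $C(\mathrm{Tr}\,K_0^\dagger K_0)^2/N^4$. Also $\mathrm{Tr}\,K^\dagger K\le\sup|F|^2\,\mathrm{Tr}\,J^TJ$. Hence $N^2\overline{|p_\lambda|^4}$ is bounded, and the Cauchy–Schwarz inequality allows us to replace $\tilde U$ by its limit.

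With $nd^2=2/a$, the result to leading order in $1/N$ is

$$
\boxed{\;\sigma_{ph}(\omega)=\frac{80\,e^2}{3Na}\;\frac{S(\omega)}{i\omega}\;\frac{U(\omega)}{1-U(\omega)\Pi_0(\omega)}\;} \tag{28}
$$

for arbitrary coupling constants. In physical units $S$ is a dimensionless function of $\omega/t$, and $\Pi_0=2c_{11}/t$.

### C. Real Frequencies

Let $\mathcal G(z)=(z-\sqrt{z^2-4})/2$ be the local Green's function. It satisfies

$$
\int\frac{\rho\,\varphi_k\,dE}{z-E}=\mathcal G(z)^k,\qquad \mathcal G(E+i0)=e^{-i\theta},\qquad|\mathcal G(z)|\le e^{-\mathrm{arcsinh}(|\mathrm{Im}\,z|/2)}. \tag{29}
$$

The last bound follows from $z=\mathcal G+1/\mathcal G$. One integral in (17) can now be done:

$$
c_{kl}=-\frac1\pi\int_{-2}^{\mu}dE\left[\sin l\theta\;\mathcal G(E+\omega)^k+\sin k\theta\;\mathcal G(E-\omega)^l\right]. \tag{30}
$$

Each coefficient is continuous up to the real axis. We show that the series is also, by proving that for $\mathrm{Im}\,\omega\ge0$

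$$
\sum_{k+l=L+1}|c_{kl}|^2\le C. \tag{31}
$$

Split $\sin l\theta$ in the first term of (30) into exponentials. The part containing $e^{-il\theta}$ is analytic above the real axis. Moving its contour onto two vertical rays and using (29) bounds it by $C/L$.

The other part is proportional to $\int dE\,e^{i(L+1)\theta}\zeta^k$, where $\zeta=e^{-i\theta}\mathcal G(E+\omega)$ lies in the closed unit disk. The argument of $\zeta$ increases with $E$ at a rate of at least $1/2$, through a total angle of at most $2\pi$. The Hardy–Littlewood inequality [20] bounds the $L^2$ norm of the radial maximum of a polynomial by a constant times its $L^2$ norm on the circle. It therefore gives

$$
\int dE\,\Big|\sum_k\beta_k\zeta^k\Big|^2\le C\sum_k|\beta_k|^2
$$

for any coefficients $\beta_k$. By duality this is (31) for the part considered. The second term of (30) is treated by complex conjugation.

Equations (25) and (31) show that (24) converges uniformly for $\mathrm{Im}\,\omega\ge0$, with error $O(L^{-1/2})$ after $L$ terms. Thus (28) holds on the real axis.

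### D. Low Frequency Limit

On the imaginary axis, $c_{kl}=-\int(d\varepsilon/2\pi)\,\mathcal G(\mu+\omega+i\varepsilon)^k\,\mathcal G(\mu+i\varepsilon)^l$. Splitting this integral at the two cuts and continuing to small real $\omega>0$ gives

$$
\begin{aligned}
c_{kl}=&-\int_0^\infty\frac{dy}{2\pi}\left[\mathcal G(\mu+\omega+iy)^k\,\mathcal G(\mu+iy)^l+\mathcal G(\mu-iy)^k\,\mathcal G(\mu-\omega-iy)^l\right]\\
&-\int_{\mu-\omega}^{\mu}\frac{dE}{2\pi i}\,\mathcal G(E+\omega+i0)^k\,\mathcal G(E-i0)^l .
\end{aligned}\tag{32}
$$

Fix a large number $R$ and divide the walks into three ranges.

*Short walks, $L<1/R\omega$.* At $\omega=0$ the coefficients are symmetric in $k$ and $l$. By (29) and the boundedness of $\mathcal G'/\mathcal G$ on the contours, the $\omega$ derivative of the first line of (32) is bounded uniformly in $k$ and $l$. The second line is at most $\omega/2\pi$. Hence $|b_{kl}|\le C\omega$, and these walks contribute $O(\omega^{3/2}R^{-1/2})$ to $S$.

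*Long walks, $L>R/\omega$.* The first line of (32) is $O(1/L)$. At fixed $L$ the second line is the $k$th Fourier coefficient with respect to the monotone variable $\theta(E)+\theta(E+\omega)$, whose derivative has modulus at least one. Bessel's inequality bounds its sum of squares by $\omega/2\pi$. These walks also contribute $O(\omega^{3/2}R^{-1/2})$.

*Intermediate walks.* Put $\mu=2\cos\theta_F$, $u=2\sin\theta_F$ and $v=-i\omega/u$. Above the axis $\mathcal G(\mu+z)=\exp[-i\theta_F+iz/u+O(z^2)]$, and below it both signs are reversed. The integrals in (32) become elementary, and uniformly in this range

$$
b_{kl}=-\frac{iu}{2\pi}\left(e^{-kv}-e^{-lv}\right)\left[\frac{\sin(k-l)\theta_F}{k-l}-\frac{\sin(k+l)\theta_F}{k+l}\right]+o(\omega). \tag{33}
$$

The sum over $k$ and $l$ is a Riemann sum with mesh $\omega$. Since $0<\theta_F<\pi$, each squared sine averages to $1/2$ and the cross term averages to zero.

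Letting $\omega\to0$ and then $R\to\infty$, we obtain

$$
S\simeq-\frac{u^2P_*}{8\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{dk\,dl}{(k+l)^{3/2}}\left(e^{-kv}-e^{-lv}\right)^2\left[\frac1{(k-l)^2}+\frac1{(k+l)^2}\right]. \tag{34}
$$

The integral is analytic for $\mathrm{Re}\,v>0$ and continuous up to the imaginary axis, so it can be evaluated for $v>0$. Set $k,l=L(1\pm s)/2$ and integrate over $L$. The double integral becomes

$$
\frac{4\sqrt\pi}{3}\,v^{3/2}\int_0^1ds\left[(1+s)^{3/2}+(1-s)^{3/2}-2\right]\left(1+\frac1{s^2}\right)=2\sqrt\pi\,\kappa\,v^{3/2}. \tag{35}
$$

The two parts of the $s$ integral are $8\sqrt2/5-2$ and $2+\sqrt2-3\ln(1+\sqrt2)$, and they add to $3\kappa/2$.

Substituting into (24), and using (25), (26) and $u=2\pi\rho(\mu)$, we find

$$
\overline{p_\lambda^2}\simeq\frac{\kappa e^2\rho(\mu)^2}{\pi^2\nu\sqrt{-i\omega D}} . \tag{36}
$$

This is (16) with $\Gamma=\rho(\mu)^2$. The exact solution and the field theory agree in exponent, phase and numerical coefficient.

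## V. Infrared Lineshapes

In this section we convert these averages into spectra.

### A. Universal Asymmetry

Inserting (16) in (7) gives, at low frequency,

$$
\sigma_{ph}(\omega)\simeq\frac{\kappa e^2n}{\pi^2\nu}\,\sqrt{\frac{-i\omega}{D}}\;\frac1M\,\mathrm{Tr}\,\big[\Gamma\,\tilde U(\omega)\big]. \tag{37}
$$

For the merohedral model this requires no further approximation at first order in $U$. To all orders in $U$ it holds at leading order in $1/k_F\ell$, where $\Pi$ may be replaced by its average. For the random hopping model it follows from (28) and (36).

At low frequency $\Pi$ is nearly real. A narrow renormalized mode of frequency $\omega_0$ and half width $\eta$ then contributes $Z/(\omega_0-\omega-i\eta)$ to the trace, with $Z>0$. Writing $x=(\omega-\omega_0)/\eta$, we obtain

$$
\mathrm{Re}\,\sigma_{ph}\propto\frac{1-x}{1+x^2}\propto\frac{(q_F+x)^2}{1+x^2}-1,\qquad q_F=-(1+\sqrt2), \tag{38}
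$$

with positive constants of proportionality. This is a Fano profile [21] with a fixed parameter. The peak is followed on its high frequency side by a dip, and the ratio of peak height to dip depth is $3+2\sqrt2$. A dispersive or inhomogeneously broadened band is a superposition of these profiles.

If $\overline{p^2}$ had a finite static limit, the lines would instead become symmetric Lorentzians, with strength proportional to $\omega$ in place of $\sqrt\omega$. The asymmetry is thus a signature of interference along long closed electron paths.

### B. Line Heights and Coupling Constants

Consider a narrow isolated line $m$ in (28). Write $U=g_m^2/(\omega_m-\omega-i\epsilon_m)+U_b$, where the background $U_b$ is real, and treat $S$, $\Pi_0$ and $U_b$ as constant across the line. The resonant part of $U/(1-U\Pi_0)$ has residue $g_m^2/(1-U_b\Pi_0)^2$ and half width $\epsilon_m+\eta_m$, where

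$$
\eta_m=g_m^2\,\mathrm{Im}\,\Pi_0/|1-U_b\Pi_0|^2
$$

is the electronic damping. As $\omega$ crosses the line, $\sigma_{ph}$ traces a circle in the complex plane. Its diameter is the peak to dip modulation,

$$
\delta\sigma_m=\frac{80\,e^2}{3Na}\,\frac{|S|}{\omega\,\mathrm{Im}\,\Pi_0}\;\frac{\eta_m}{\eta_m+\epsilon_m}
\;\simeq\;\frac{5\kappa\,e^2n}{2\pi^3\nu\sqrt{\omega D}}\;\frac{\eta_m}{\eta_m+\epsilon_m}, \tag{39}
$$

the second form holding at low frequency.

The coupling constants appear only in the last factor. Once the electronic width exceeds the bare width, a stronger coupling makes a line wider but not appreciably taller. This matters when infrared spectra are used to rank coupling models, as in Ref. [5]. Within the solvable model no trial couplings are needed, because (28) inverts to

$$
\frac1{U(\omega)}=\Pi_0(\omega)+\frac{80\,e^2\,S(\omega)}{3Na\;i\omega\,\sigma_{ph}(\omega)} . \tag{40}
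$$

The eight $g_m^2$ follow from the residues of $U$.

To estimate the scale we set $N=3$, $\mu=0$ and $a=14.2$ Å, so that $e^2/\hbar a\approx1700$ S/cm. We fix $t$ by matching the second moment of the merohedral band. For uncorrelated orientations, the hopping parameters of Ref. [5] give $\overline{\mathrm{Tr}\,TT^T}=28.1\,t_0^2$. With $t_0=14$ meV this yields $t=(4\times28.1)^{1/2}t_0\approx0.15$ eV.

Then $\sigma_0=4e^2/\pi\hbar a\approx2200$ S/cm, which lies between the calculated 3000 S/cm and the measured 1500 S/cm quoted in Ref. [5]. The saturated low frequency value of (39) is

$$
\frac{5\kappa}{\sqrt6\,\pi^2}\,\frac{e^2}{\hbar a}\sqrt{\frac t\omega}\approx240\,\sqrt{t/\omega}\ \ \text{S/cm}.
$$

This is several times the supercell modulations of Ref. [5]. It is the height before any reduction by the bare width, and it omits the inhomogeneous broadening present at finite $N$.

## VI. Summary

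We have averaged the charged phonon conductivity of an orientationally disordered metal over the infinite solid. At low frequency the result is the universal law (16) and the lineshape (38). For the many orbital random hopping model, equations (24), (28) and (30) give the spectrum at every frequency and for any set of $h_g$ couplings.

Three limitations remain. First, the solution at all frequencies is exact only for random hopping at large $N$, and its use at $N=3$ is an approximation. For the merohedral hopping matrices we have obtained only the low frequency law.

Second, that law requires $k_BT\ll\omega\ll1/\tau$, and the regular terms are smaller only by a factor of order $\sqrt\omega$. In $M_3C_{60}$ at most the lowest $h_g$ modes approach this regime. The room temperature data discussed in Ref. [5], whose modulations are well below our saturated estimate, do not test it. A test requires normal state spectra at low temperature.

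Finally, we have kept the same diagrams as Ref. [5]. The electron self energy terms of Refs. [6,7], which reshape the background, and the direct Coulomb interaction are not included. Their effect on the phonon charge remains to be calculated.
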